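\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\K{\mathbf{K}}
\newcommand\F{\mathbf{F}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\U{\operatorname{U}}
\newcommand\Var{\operatorname{Var}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The exact width of transitive sets]{The exact width of transitive sets, and the cylinders and cubes containing them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green proved that every finite transitive subset of the unit sphere in $\R^d$ or $\C^d$ lies within $O(1/\sqrt{\log d})$ of a hyperplane. We determine the optimal bound exactly for all large $d$. It is $(\sum_{i\leq n}(\sqrt i-\sqrt{i-1})^2)^{-1/2}$, where $n=d/2$ for real spaces of even dimension and $n=d$ otherwise.

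We also prove two conjectures of Sah, Sawhney and Zhao. Such a set lies within $O(1/\sqrt{\log(2d/k)})$ of a subspace of codimension $k$, for every $1\leq k\leq d$, and we find the sharp constant when $k$ and $d/k$ tend to infinity. Moreover, there is an orthonormal basis in which all coordinates of all its points are at most $(2+o(1))/\sqrt{\log d}$ in modulus. The constant $2$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$. For an inner product space $V$ over $\K$, we denote by $S(V)$ its unit sphere, by $\U(V)$ its group of linear isometries, and by $P_W$ the orthogonal projection onto a subspace $W$. A \emph{transitive set} will mean an orbit $X=Gv$, where $G\leq\U(V)$ is finite and $v\in S(V)$.

\begin{definition}
For $1\leq k\leq d$, put
\[ f_\K(d,k):=\sup_X\ \min_{\dim W=k}\ \max_{x\in X}\|P_Wx\|,\]
where $X$ ranges over transitive sets in $\K^d$. Put $f_\K(d):=f_\K(d,1)$.
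\end{definition}

Answering a question of Zhao, Green \cite{green} proved that $f_\K(d)\ll(\log d)^{-1/2}$, with an unspecified constant, and gave an example showing that $f_\K(d)\geq(1-o(1))(\log d)^{-1/2}$. Our first theorem evaluates $f_\K(d)$. Write
\[ a_i:=\sqrt i-\sqrt{i-1},\qquad \Lambda(n):=\sum_{i=1}^n a_i^2 .\]
We have $a_i^2\geq 1/(4i)$. For $i\geq2$, Cauchy--Schwarz applied to $a_i=\int_{i-1}^i dt/(2\sqrt t)$ gives $a_i^2\leq\frac14\log\frac{i}{i-1}$. Hence
\begin{equation}\label{Lam}
\Lambda(n)\geq\tfrac14\log n,\qquad \Lambda(n')-\Lambda(n)\leq\tfrac14\log(n'/n)\quad(n'\geq n\geq 1).
\end{equation}

\begin{theorem}\label{exact}
For all sufficiently large $d$,
\[ f_\C(d)=\Lambda(d)^{-1/2},\qquad f_\R(d)=\begin{cases}\Lambda(d)^{-1/2}& d\text{ odd},\\ \Lambda(d/2)^{-1/2}& d\text{ even}.\end{cases}\]
In particular $f_\K(d)\sim 2/\sqrt{\log d}$.
\end{theorem}

\emph{Remarks.} Some restriction on $d$ is needed. The $600$-cell inscribed in $S(\R^4)$ has inradius $0.9256\ldots$, whereas $\Lambda(2)^{-1/2}=0.9238\ldots$.

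Since $-I$ may be adjoined to any finite group, the least possible covering radius of a transitive set in $S(\R^d)$ is $\arccos f_\R(d)$. This quantity appears in recent work of Benjamini \cite{benjamini}, where Green's bounds are used to estimate it. Theorem \ref{exact} gives its value. \vspace{8pt}

\emph{Cylinders and cubes.} Sah, Sawhney and Zhao \cite{ssz} showed that $f_\K(d,k)\gg(\log(2d/k))^{-1/2}$ for all $k$, and proved a matching upper bound for $k\leq d/(\log 3d)^C$. They conjectured that the upper bound holds for all $k$ \cite[Conjecture 1.4]{ssz}, and singled out the case $k=o(d)$, where even the bound $o(1)$ was open. We prove more: the entire space splits into subspaces on which $X$ has small projection.

Let $\zeta$ be a standard Gaussian in $\K$, with $\E|\zeta|^2=1$, and set
\[ Q(s):=\P(|\zeta|>s),\qquad \gamma_\K:=2\int_0^\infty\sqrt{Q(s)}\,ds .\]
Thus $\gamma_\C=\sqrt{2\pi}$ and $\gamma_\R\approx2.61$.

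\begin{theorem}\label{cylinder}
Let $X\subset\K^d$ be a transitive set, and let $k_1,\dots,k_r\leq k$ be positive integers with sum $d$. Then there is an orthogonal decomposition $\K^d=W_1\oplus\dots\oplus W_r$ with $\dim W_i=k_i$ and
\[ \max_i\max_{x\in X}\|P_{W_i}x\|\leq\frac{\gamma_\K+o(1)}{\sqrt{\log(d/k)}},\]
where $o(1)\to0$ as $d/k\to\infty$, uniformly in all other data. In particular $f_\K(d,k)\ll(\log(2d/k))^{-1/2}$ for all $1\leq k\leq d$.
\end{theorem}

\begin{theorem}\label{sharp}
If $k\to\infty$ and $d/k\to\infty$, then $f_\K(d,k)\sim\gamma_\K/\sqrt{\log(d/k)}$.
\end{theorem}

The second conjecture of Sah, Sawhney and Zhao \cite[Conjecture 1.6]{ssz} is that $X$ lies in a cube of side $O(1/\sqrt{\log d})$. They had no bound tending to zero. The conjecture is the case $k=1$ of Theorem \ref{cylinder}, and in this case we can obtain the optimal constant.

\begin{theorem}\label{cube}
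For every transitive set $X\subset\K^d$ there is an orthonormal basis $w_1,\dots,w_d$ of $\K^d$ such that
\[ \max_i\max_{x\in X}|\ip{x}{w_i}|\leq\frac{2+o(1)}{\sqrt{\log d}},\]
where $o(1)\to0$ as $d\to\infty$, uniformly in $X$.
\end{theorem}

By Theorem \ref{exact}, the constant $2$ cannot be lowered even for a single $w_i$. We do not compute the threshold in Theorem \ref{exact}, nor the sharp constant in $f_\K(d,k)$ for fixed $k\geq2$. Like those of \cite{green,ssz}, our proofs depend on the classification of finite simple groups. \vspace{8pt}

\emph{Sharpness.} The lower bounds in Theorem \ref{exact} are elementary and hold in every dimension. Let $u_k\in\R^n$ have its first $k$ coordinates equal to $k^{-1/2}$ and the rest zero, and let $a=(a_1,\dots,a_n)$. Then $\ip{a}{u_k}=1$ for all $k$. Write $w^*$ for the vector of absolute values of the coordinates of $w$, in decreasing order. We have $w^*=\sum b_ku_k$ with $b_k\geq0$, and so $\ip{a}{w^*}=\sum b_k\geq\|w\|$.

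Let $G$ consist of the monomial matrices whose nonzero entries are $q$th roots of unity. If $v=v^*$ and $w\in\C^n$, then
\begin{equation}\label{monomial}
\max_{g\in G}\Re\ip{gv}{w}\geq\cos(\pi/q)\ip{v}{w^*}.
\end{equation}
For real $w$, signed permutation matrices give the same inequality without the cosine. Take $v=a/\|a\|$ and let $q\to\infty$. This shows that $f_\K(n)\geq\Lambda(n)^{-1/2}$. Regarding $\C^n$ as $\R^{2n}$, it also shows that $f_\R(2n)\geq\Lambda(n)^{-1/2}$. \vspace{8pt}

\emph{The method.} For the upper bound we use Green's idea of averaging over a measure which depends on $G$ but not on $v$. We normalise the measure differently. Put
\[ N_v(w):=\max_{g\in G}|\ip{gv}{w}|.\]

\begin{definition}
A positive measure $\nu$ on $S(V)$ is a \emph{Bessel measure} for $G\leq\U(V)$ if $\int N_v(w)^2\,d\nu(w)\leq\|v\|^2$ for all $v\in V$. Let $\lambda(G)$ be the supremum of the total masses of Bessel measures.
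\end{definition}

Point masses show that $\lambda(G)\geq1$. For each unit vector $v$ there is a unit vector $w$ with $N_v(w)\leq\lambda(G)^{-1/2}$.

A \emph{block system} for $G$ is an orthogonal decomposition of $V$ into nonzero subspaces, the \emph{blocks}, which are permuted by $G$. We call $G$ \emph{primitive} if its only block system is $\{V\}$. In a block system with as many blocks as possible, the stabiliser of each block acts primitively on it; otherwise a block system for the stabiliser could be transported by $G$ to give a refinement. By a \emph{plane} we mean a $\K$-subspace of real dimension at most $2$.

\begin{proposition}\label{primitive}
There are absolute constants $\delta>0$ and $m_0$ with the following property. Let $H\leq\U(U)$ be finite and primitive, where $\dim U=m$ and $U$ is not a plane. Then $\lambda(H)\geq1+\delta$. If $m\geq m_0$, then $\lambda(H)\geq1+\frac14\log m$.
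\end{proposition}

The passage to primitive groups, the use of the vectors $u_k$ with Selberg's inequality, and the dichotomy between small primitive groups and those with a large normal alternating subgroup all come from \cite{green}. The dichotomy rests in turn on work of Collins \cite{collins}. Three further points lead to an exact answer: a choice of weights for which Selberg's inequality loses nothing, a constant-factor gain for alternating groups, and a direct treatment of the real case.

Random subspaces supported at a well-chosen scale were used in \cite{ssz}. To reach all $k$, and to fill the whole space, we first find almost spanning orthogonal subspaces on which $X$ has small Gaussian width, using a Hardy-type inequality. We then split them by Milman's proof of Dvoretzky's theorem.

Sections \ref{sec-ind}--\ref{sec-fitting} prove Theorem \ref{exact}, and Sections \ref{sec-blocks}--\ref{sec-lower} prove the other three theorems. The results we quote are stated in the appendix. Dimensions are over $\K$ unless otherwise stated.

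\section{Passing from a group to its blocks}\label{sec-ind}

In this section we deduce Theorem \ref{exact} from Proposition \ref{primitive}. We start with Selberg's inequality in weighted form.

\begin{lemma}\label{selberg}
Let $x_k$ be finitely many vectors, and suppose that $c_k\geq0$ and $\sum_lc_l|\ip{x_k}{x_l}|\leq1$ for every $k$. Then $\sum_kc_k|\ip{v}{x_k}|^2\leq\|v\|^2$ for all $v$.
\end{lemma}
\begin{proof}
Put $b_k=\ip{v}{x_k}$, $S=\sum c_k|b_k|^2$ and $y=\sum c_kb_kx_k$. Then $S=\ip vy$, while
\[\|y\|^2\leq\sum_{k,l}c_kc_l\tfrac12(|b_k|^2+|b_l|^2)|\ip{x_k}{x_l}|\leq S.\]
Hence $S\leq\|v\|\sqrt S$.
\end{proof}

Given $n$, define $c_k=\sqrt k(a_k-a_{k+1})$ for $k<n$ and $c_n=\sqrt n\,a_n$. These weights are positive and $a=\sum c_ku_k$. Taking inner products with $a$ and with $u_k$ gives
\begin{equation}\label{weights}
\sum_{k=1}^nc_k=\Lambda(n),\qquad\sum_{l=1}^nc_l\ip{u_k}{u_l}=1\quad(1\leq k\leq n).
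\end{equation}
Here $\ip{u_k}{u_l}=\min(k,l)/\sqrt{kl}$.

\begin{lemma}\label{induct}
Let $G\leq\U(V)$ be finite.
\begin{enumerate}
\item If $V$ is the orthogonal sum of invariant subspaces $V_i$, then $\lambda(G)\geq\sum_i\lambda(G|_{V_i})$.
\item Suppose that $G$ is transitive on a block system $U_1,\dots,U_n$. Let $H\leq\U(U_1)$ be the group induced by the stabiliser of $U_1$. Then $\lambda(G)\geq\Lambda(n)\lambda(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $w\in V_i$ we have $N_v(w)=N_{P_{V_i}v}(w)$. So a sum of Bessel measures on the $S(V_i)$ is a Bessel measure on $S(V)$.

(2) Choose $g_t\in G$ with $g_tU_1=U_t$, and write $v=\sum g_tv_t$ with $v_t\in U_1$. For $x\in S(U_1)$ put
\[ w_k(x):=k^{-1/2}\sum_{t\leq k}g_tx,\qquad b_t(x):=\max_{h\in H}|\ip{hv_t}{x}|.\]
If $gU_s=U_t$, then $g_t^{-1}gg_s$ stabilises $U_1$, so $|\ip{gg_sv_s}{g_tx}|\leq b_s(x)$. Therefore $N_v(w_k(x))\leq\ip{b(x)^*}{u_k}$. If $\nu$ is a Bessel measure for $H$, then Lemma \ref{selberg} and \eqref{weights} give
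\[ \sum_kc_k\int N_v(w_k(x))^2\,d\nu(x)\leq\int\sum_tb_t(x)^2\,d\nu(x)\leq\sum_t\|v_t\|^2=\|v\|^2.\]
Thus $\sum c_k(w_k)_*\nu$ is a Bessel measure for $G$. Its mass is $\Lambda(n)$ times that of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}, assuming Proposition \ref{primitive}]
Suppose first that $G\leq\U(\K^d)$ is irreducible. A block system with as many blocks as possible is permuted transitively. Say it has $n$ blocks of dimension $m$, so that $\lambda(G)\geq\Lambda(n)\lambda(H)$ with $H$ primitive.

If the blocks are planes, then $\lambda(G)\geq\Lambda(n)$. Here $n=d$, or else $\K=\R$ and $n=d/2$. This is the required bound.

If the blocks are not planes, we claim that
\[ \lambda(G)\geq\Lambda(n)+\tfrac14\log m\geq\Lambda(d)\]
once $d$ is at least some constant $d_1$. The second inequality is \eqref{Lam}. For $m\geq m_0$ the first follows from $\lambda(H)\geq1+\frac14\log m$ and $\Lambda(n)\geq1$. For $m<m_0$ it follows from $\lambda(H)\geq1+\delta$, because $n>d/m_0$ and hence $\delta\Lambda(n)\geq\frac14\log m_0$ for large $d$.

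In particular, every irreducible group in dimension $d\geq d_1$ has $\lambda(G)\geq\Lambda(d)-\frac14\log2$. Now suppose that $\K^d$ is an orthogonal sum of $r\geq2$ irreducible subspaces. If $d/r\geq d_1$, apply this bound to the largest and $\lambda\geq1$ to the others. By Lemma \ref{induct}(1) and \eqref{Lam},
\[ \lambda(G)\geq\Lambda(d)-\tfrac14\log(2r)+r-1\geq\Lambda(d).\]
If $d/r<d_1$, then $\lambda(G)\geq r>d/d_1\geq\Lambda(d)$ for large $d$.
\end{proof}

\emph{Remark.} The quantity $f(d)$ of \cite[Definition 1.6]{green} is $\sup_G\lambda(G)^{-1/2}$, taken over $\C$. So it too equals $\Lambda(d)^{-1/2}$ for large $d$.

\section{Primitive groups: reduction to a structure theorem}

Let $L(H)$ be the least $L$ such that every orbit of $H$ is covered by $L$ planes. Write $\K_0^n$ for the space of vectors in $\K^n$ with coordinate sum zero. The next result is a variant of \cite[Proposition 4.2]{green} which applies over both fields.

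\begin{proposition}\label{structure}
Let $H\leq\U(U)$ be finite and primitive, with $\dim U=m$. Then $L(H)$ is bounded in terms of $m$. If $m$ is sufficiently large, one of the following holds.
\begin{enumerate}
\item[(a)] $L(H)\leq\exp(m/\log^2m)$.
\item[(b)] There is an isometry $U\cong\K_0^n\otimes Y$, with $\dim Y\leq\log^5m$, under which every element of $H$ has the form $\pi\otimes y$ with $\pi\in S_n$ and $y\in\U(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{primitive}, assuming Proposition \ref{structure}]
Put $\alpha=\frac12\dim_\R U-1>0$, and let $w$ be uniform on $S(U)$. For a plane $\Pi$ we have $\P(\|P_\Pi w\|^2>t)\leq(1-t)^\alpha$. So for each unit vector $v$,
\[ \E N_v(w)^2\leq\int_0^1\min\big(1,L(H)(1-t)^\alpha\big)\,dt.\]
The right side is at most a constant less than $1$ depending only on $m$. It is also at most $(1+\log L(H))/\alpha$, which gives $\lambda(H)\gg\log^2m$ in case (a). It remains to show that $\lambda(H)\geq1+\frac14\log m$ in case (b), for large $m$.

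Put $n_1=\lfloor n/100\rfloor$, and let $c_k$ be the weights in \eqref{weights} for $n_1$. For $k\leq n_1$, use the vectors $u_k\in\R^n$ together with the unit vectors $u_k'$ having $k$ coordinates equal to $(2k)^{-1/2}$, another $k$ equal to $-(2k)^{-1/2}$, and the rest zero. For all $\pi,\pi'\in S_n$,
\[ |\ip{\pi u_k}{\pi'u_l}|,\ |\ip{\pi u_k'}{\pi'u_l'}|\leq\ip{u_k}{u_l},\qquad|\ip{\pi u_k}{\pi'u_l'}|\leq2^{-1/2}\ip{u_k}{u_l}.\]
Fix $e\in S(Y)$ and $v\in U\subset\K^n\otimes Y$. We have $N_v(u_k\otimes e)=|\ip{v}{x_k}|$ and $N_v(u_k'\otimes e)=|\ip{v}{x_k'}|$, where $x_k$ and $x_k'$ are tensor products of permuted copies of $u_k$ and $u_k'$ with unit vectors in $Y$. By \eqref{weights}, Lemma \ref{selberg} applies to these $2n_1$ vectors with weights $\theta c_k$, where $\theta=(1+2^{-1/2})^{-1}$. Hence
\[ \theta\sum_{k\leq n_1}c_k\big(N_v(u_k\otimes e)^2+N_v(u_k'\otimes e)^2\big)\leq\|v\|^2.\]

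The vector $u_k'\otimes e$ lies in $U$. The projection of $u_k\otimes e$ onto $U$ has the same value of $N_v$ as $u_k\otimes e$, and has squared norm $1-k/n\geq0.99$. Normalising these projections, we obtain a Bessel measure of mass at least $0.99\cdot2\theta\Lambda(n_1)\geq1.15\,\Lambda(n_1)$. Since $\log n_1\sim\log m$, this exceeds $1+\frac14\log m$ for large $m$.
\end{proof}

\section{The generalised Fitting subgroup}\label{sec-fitting}

We now prove Proposition \ref{structure}. The strategy is that of Collins and Green, but crude estimates suffice. We use the facts in Proposition \ref{groupfacts}.

\begin{proof}[Proof of Proposition \ref{structure}]
The isotypic components of a normal subgroup of $H$ form a block system, so there is only one of them. In particular, the $\K$-algebra spanned by an abelian normal subgroup $A$ is a field $\F$, isomorphic to $\R$ or $\C$. Each $A$-orbit lies in a plane $\F v$, and so $L(H)\leq[H:A]$. The first assertion follows from Jordan's theorem.

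From now on let $A$ be a maximal abelian normal subgroup, and let $C$ be its centraliser in $H$. Since $H$ acts on $\F$ by $\K$-automorphisms, $[H:C]\leq2$. The group $C$ acts $\F$-linearly on $U$, with $A$ acting by scalars. By maximality, every characteristic abelian subgroup of $C$ lies in $A$. Let $F$ be the Fitting subgroup of $C$, and let $E=Q_1\cdots Q_s$ be the product of its components. The centraliser of $FE$ in $C$ is $Z(FE)=A$. So $[C:A]$ is at most the number of automorphisms induced by $C$ on $F$, times the number induced on $E$.

Consider $F$. If its nilpotency class $c$ were at least $3$, the $(c-1)$st term of its lower central series would be abelian, characteristic and noncentral, which is impossible. Thus $[F,F]\leq A$. Each $x\in F\setminus A$ is therefore conjugate to $zx$ for some scalar $z\neq1$, and so has trace zero over $\F$. It follows that coset representatives for $F/A$ are linearly independent over $\F$, whence $|F/A|\leq m^2$.

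A coset of $A$ contains at most $m$ elements with a given $\F$-determinant. So each element of $F$ has at most $m^3$ conjugates under $C$. As $F$ is generated by $A$ and at most $2\log_2m$ further elements, $C$ induces at most $m^{6\log_2m}$ automorphisms on $F$.

Next consider $E$, which acts isotypically on $U$. Let $\rho$ be an irreducible constituent of this representation, after complexifying if $\K=\R$. Every other constituent is isomorphic to $\rho$ or $\bar\rho$, so $\rho$ is faithful. We have $\rho=\rho_1\otimes\dots\otimes\rho_s$, with $\rho_i$ a faithful irreducible representation of $Q_i$. Thus
\begin{equation}\label{degrees}
2^s\leq\prod_i\deg\rho_i\leq m.
\end{equation}
Put $\bar Q_i=Q_i/Z(Q_i)$. Each of these simple groups has two generators, so $|\operatorname{Aut}E|\leq s!\prod|\bar Q_i|^2$. Altogether,
\[ \log L(H)\leq\log[H:A]\ll\log^2m+\log m\cdot\max_i\log|\bar Q_i|.\]

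Suppose that $m$ is large and (a) fails. Then $\log|\bar Q_i|\gg m/\log^3m$ for some $i$. By Proposition \ref{groupfacts}(4), $\bar Q_i\cong A_n$, and necessarily $n\gg m/\log^4m$. By Proposition \ref{groupfacts}(5), $Q_i\cong A_n$ and $\rho_i\cong\C_0^n$. Since $(n-1)^2>m$, \eqref{degrees} shows that no other component is isomorphic to $Q_i$. Hence $Q_i$ is normal in $H$, and acts isotypically on $U$.

The representation $\K_0^n$ is absolutely irreducible, so its invariant inner product is unique up to scaling. We obtain an isometry $U\cong\K_0^n\otimes Y$ with $\dim Y=m/(n-1)\leq\log^5m$. Each $h\in H$ induces on $A_n$ the same automorphism as some $\pi\in S_n$. Then $(\pi^{-1}\otimes1)h$ commutes with $A_n$, and by Schur's lemma it is $1\otimes y$ for some $y\in\U(Y)$. This proves (b).
\end{proof}

This completes the proof of Theorem \ref{exact}.

\section{Large and small blocks}\label{sec-blocks}

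Fix a transitive set $X=Gv$ in $V=\K^d$, and write $N=N_v$. Then $N$ is a seminorm with $N(w)\leq\|w\|$, and $\max_{x\in X}\|P_Wx\|=\max_{w\in S(W)}N(w)$. For a subspace $E$, let $\xi_E$ be a standard Gaussian vector in $E$, so that $\E\|\xi_E\|^2=\dim E$. Put
\[ \ell(E):=\E N(\xi_E).\]
By Jensen's inequality, $\ell$ increases with $E$. It is subadditive on orthogonal sums, and $\ell(E)\leq\sqrt{\dim E}$. From now on $0<\eps<1/10$ is fixed.

The following proposition contains all the group theory we need for the remaining theorems.

\begin{proposition}\label{model}
Let $d$ be large in terms of $\eps$, and let $M\geq d^\eps$. There is an orthogonal decomposition
\[ V=\bigoplus_jU_j\oplus V',\qquad V'=\bigoplus_{t\in T}Y_t,\]
and a subspace $Z\leq V'$. There are also a finite set $T'\supseteq T$, positive integers $m_t$ and reals $\beta_t\geq0$ for $t\in T'$, with $\sum\beta_t^2\leq1$, such that the following hold.
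\begin{enumerate}
\item $\dim U_j>M$ and $\ell(U_j)\ll_\eps\sqrt{\dim U_j}/\log d$.
\item For $t\in T$ we have $\dim Y_t=m_t\leq M$, and $\|P_Zy\|\leq d^{-\eps/4}\|y\|$ for all $y\in Y_t$.
\item For $w\in V'$,
\[ N(w)\leq\max_\pi\sum_{t\in T}\beta_{\pi(t)}\|P_{Y_t}w\|+\|P_Zw\|,\]
where $\pi$ ranges over permutations of $T'$ with $m_{\pi(t)}=m_t$ for all $t$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a block system with as many blocks as possible. The blocks of dimension at most $M$ will be among the $Y_t$. Apply Proposition \ref{structure} to the stabiliser $H$ of each remaining block $U$, and write $m=\dim U$.

The blocks satisfying (a) are the $U_j$. For such a block, $P_UX$ is a union of at most $d$ orbits of $H$, one for each block in the $G$-orbit of $U$. It is therefore covered by $dL(H)$ planes. For a plane $\Pi\leq U$ we have $\P(\|P_\Pi\xi_U\|^2>t)\leq e^{-t/2}$. A union bound gives $\ell(U)^2\leq2\log(dL(H))+2\ll_\eps m/\log^2d$, which is (1).

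In each remaining $G$-orbit of blocks, use (b) to identify one block with $\{z\in Y^n:\sum z_i=0\}$, and transport this identification to the other blocks by elements of $G$. Let $T'$ consist of the blocks of dimension at most $M$ and all pairs $(U,i)$, $1\leq i\leq n$, with $U$ one of the blocks just identified. A vector in $V$ has a coordinate for each $t\in T'$, lying in a space whose dimension we call $m_t$. The group $G$ permutes these coordinates and applies isometries to them. Let $\beta_t$ be the norm of the $t$th coordinate of $v$. For each $x\in X$, the $t$th coordinate then has norm $\beta_{\pi(t)}$, for some $\pi$ as in (3).

To remove the constraint $\sum z_i=0$, identify $U$ with $Y^{n-1}$ by
\[ z\longmapsto\Big(z_i-\frac{z_n}{\sqrt n+1}\Big)_{i<n}.\]
Expanding the square and using $\sum_{i<n}z_i=-z_n$ shows that this is an isometry. Let $Y_{(U,i)}$, $i<n$, be the $n-1$ summands, and form $T$ by deleting the pairs $(U,n)$ from $T'$. Let $Z$ be the sum of the diagonal subspaces of the spaces $Y^{n-1}$.

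The image of $z$ differs from $(z_1,\dots,z_{n-1})$ by a diagonal vector of norm at most $\|z_n\|$. So for $x\in X$ we have $P_{V'}x=x'+x''$, where $\|P_{Y_t}x'\|=\beta_{\pi(t)}$, $x''\in Z$ and $\|x''\|\leq1$. This gives (3). Finally, $\dim Y\leq\log^5d\leq M$, and for $y\in Y_{(U,i)}$ we have $\|P_Zy\|^2=\|y\|^2/(n-1)$, with $n-1\geq M/\log^5d\geq d^{\eps/2}$. This gives (2).
\end{proof}

The next lemma, a form of Hardy's inequality, selects the scale at which we group the $Y_t$.

\begin{lemma}\label{scale}
Let $\phi\geq0$ satisfy $\int_0^\infty\phi^2\leq1$, let $\Psi\geq0$, and put $\Gamma=\int_0^1\Psi(u)u^{-1/2}\,du$. If $0<D_0<D_1$, then there is a real $D\in[D_0,D_1]$ with
\[ J(D):=\int_0^D\phi(s)\Psi(s/D)\,ds\leq\Gamma\sqrt{D/\log(D_1/D_0)}.\]
\end{lemma}
\begin{proof}
We have $J(D)/D=\int_0^1\phi(Du)\Psi(u)\,du$. By Minkowski's inequality, this has norm at most $\Gamma$ in $L^2(dD)$. So $\int_{D_0}^{D_1}\frac{J(D)^2}{D}\frac{dD}{D}\leq\Gamma^2$.
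\end{proof}

Our last tool turns an almost complete family of subspaces with small $\ell$ into a decomposition with prescribed dimensions. It applies to any seminorm $N\leq\|\cdot\|$.

\begin{lemma}\label{split}
Let $0<\delta\leq1/4$ and $0<\eta\leq1$. Suppose that $E_j$ are orthogonal subspaces of a $d$-dimensional space $V$ with
\[ \dim E_j\geq k/\delta,\qquad\sum_j\dim E_j\geq(1-\delta)d,\qquad\ell(E_j)\leq\eta\sqrt{\dim E_j}.\]
If $k_1,\dots,k_r\leq k$ are positive integers with sum $d$, then there is an orthogonal decomposition $V=\bigoplus W_i$ with $\dim W_i=k_i$ and
\[ N(w)\leq(1-\eps)^{-1}\eta+O_\eps(\delta^{1/3})\qquad\text{for all }w\in\textstyle\bigcup_iS(W_i).\]
\end{lemma}
\begin{proof}
Write $d_j=\dim E_j$ and $d^*=\sum d_j$. Cut the list $k_1,\dots,k_r$ at the last partial sum not exceeding $(d_1+\dots+d_j)d/d^*$, for each $j$. The resulting runs have sums $e_j$ with $|e_j-d_jd/d^*|\leq k$, so that $(1-\delta)d_j\leq e_j\leq(1+3\delta)d_j$.

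Choose a subspace of each $E_j$ of dimension $\min(d_j,e_j)$. Share out the orthogonal complement of their sum, so as to obtain an orthogonal decomposition $V=\bigoplus E_j'$ with $\dim E_j'=e_j$. Then $\ell(E_j')\leq(\eta+\sqrt{3\delta})\sqrt{d_j}$. Since $\E\|\xi_{E_j'}\|\geq\sqrt{e_j-1}$ and $e_j\gg1/\delta$, the mean of $N$ on $S(E_j')$ is at most $\eta+O(\sqrt\delta)$.

Split $E_j'$ orthogonally into subspaces whose dimensions form the $j$th run, and take an $\eps$-net in the unit sphere of each. These nets can be chosen to have at most $e_j(3/\eps)^{2k}$ points in total. Apply a uniformly random isometry of $E_j'$. By L\'evy's inequality and a union bound, with positive probability $N$ exceeds its mean by at most
\[ O_\eps\big(\sqrt{(k+\log e_j)/e_j}\big)=O_\eps(\delta^{1/3})\]
at every net point. The maximum of a seminorm on a sphere is at most $(1-\eps)^{-1}$ times its maximum on an $\eps$-net, and the lemma follows.
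\end{proof}

\section{Cylinders}

\begin{proof}[Proof of Theorem \ref{cylinder}]
Put $R=d/k$, and suppose that $R$ is large in terms of $\eps$. Terms $o(1)$ refer to $R\to\infty$ with $\eps$ fixed. Apply Proposition \ref{model} with $M=kR^\eps\geq d^\eps$. We shall verify the hypotheses of Lemma \ref{split} with
\[ \delta=2R^{-\eps},\qquad\eta=\frac{\gamma_\K+o(1)}{\sqrt{(1-4\eps)\log R}}.\]
Since $\eps$ is arbitrary, this proves the theorem. (The final assertion of the theorem is trivial when $R$ is bounded.)

The $U_j$ are admissible as they stand, since $\log d\geq\log R$. Call $Y_t$ \emph{small} if $m_t\leq R^\eps$, and \emph{medium} otherwise. We treat the two classes separately, using Lemma \ref{scale} with $[D_0,D_1]=[kR^{2\eps},dR^{-2\eps}]$ in each. Every subspace $E$ we construct will have an orthonormal basis of vectors lying in individual $Y_t$. So Proposition \ref{model}(2) gives
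\begin{equation}\label{Zsmall}
\E\|P_Z\xi_E\|\leq d^{-\eps/4}\sqrt{\dim E}=o(\eta\sqrt{\dim E}).
\end{equation}

\emph{Small summands.} If their total dimension $d_1$ is at most $dR^{-\eps}$, discard them. Otherwise, let $\beta_1^*\geq\beta_2^*\geq\cdots$ list the $\beta_t$, followed by zeros. Take $\phi(s)=\beta^*_{\lceil s\rceil}$, and let $\Psi=Q^{-1}$ be the inverse function of $Q$. Then
\[\Gamma=\int_0^\infty\int_0^{Q(s)}u^{-1/2}\,du\,ds=\gamma_\K.\]
Choose $D$ by Lemma \ref{scale}, and put $h=\lfloor D\rfloor$ and $q=\lfloor d_1/h\rfloor\geq\lfloor R^\eps\rfloor$.

List orthonormal bases of the small $Y_t$ one after another, keep the first $qh$ vectors, and group them by their index modulo $q$. Fewer than $D$ dimensions are lost. Each group has $h$ vectors, which lie in distinct $Y_t$ because $m_t\leq q$.

Let $E$ be the span of a group, and let $\xi_i$ be the coordinates of $\xi_E$. The first term in Proposition \ref{model}(3), at $w=\xi_E$, is at most $\sum_{i\leq h}\beta_i^*\xi_i^*$. For $j\leq h$ and any $\tau$ we have $\sum_{i\leq j}\xi_i^*\leq j\tau+\sum_{i\leq h}(|\xi_i|-\tau)_+$. With $\tau=\Psi(j/D)$, this gives
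\[ \E\sum_{i\leq j}\xi_i^*\leq j\tau+D\int_0^{j/D}(\Psi(u)-\tau)\,du=\int_0^j\Psi(s/D)\,ds.\]
By partial summation, $\E\sum\beta_i^*\xi_i^*\leq J(D)$. Together with \eqref{Zsmall} and $h\sim D$, this shows that $\ell(E)\leq\eta\sqrt{\dim E}$.

\emph{Medium summands.} Let $\phi$ be the decreasing rearrangement of a step function which, for each $t\in T'$, takes the value $\beta_t/\sqrt{m_t}$ on an interval of length $m_t$. Then $\int\phi^2\leq1$. Take $\Psi(u)=1+(2R^{-\eps}/u)^{1/4}$, for which $\Gamma=2+o(1)\leq\gamma_\K$, and choose $D$ by Lemma \ref{scale}.

Group the medium $Y_t$ greedily into sums of dimension in $(D-M,D]$. At most $D$ dimensions are left over. Let $E=\bigoplus_{t\in I}Y_t$ be one of the sums, and write $\xi_t=P_{Y_t}\xi_E$. Let $\psi$ be the decreasing step function which, for each $t\in I$, takes the value $\|\xi_t\|/\sqrt{m_t}$ on an interval of length $m_t$, and is zero elsewhere. Since the permutations $\pi$ preserve $m_t$, the rearrangement inequality gives
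\[ \max_\pi\sum_{t\in I}\beta_{\pi(t)}\|\xi_t\|\leq\int_0^D\phi\psi.\]
Using $(x-1)_+^4\leq(x^2-1)^2$ for $x\geq0$, and $\Var(\|\xi_t\|^2/m_t)\leq2/m_t$, we find that $\E\int(\psi-1)_+^4\leq2|I|\leq2DR^{-\eps}$. As $\psi$ is decreasing,
\[ \E\psi(s)\leq1+\E\Big(\frac1s\int(\psi-1)_+^4\Big)^{1/4}\leq\Psi(s/D).\]
Hence $\E\int_0^D\phi\psi\leq J(D)$. Together with \eqref{Zsmall} and $\dim E\sim D$, this shows that $\ell(E)\leq\eta\sqrt{\dim E}$.

All the subspaces we have constructed have dimension at least $kR^\eps$, and at most $2dR^{-\eps}$ dimensions have been discarded. So Lemma \ref{split} applies.
\end{proof}

\section{Cubes}

For $k=1$ we can replace the Gaussian vectors on the small summands by vectors with coordinates of equal size. This lowers the constant from $\gamma_\K$ to $2$.

\begin{proof}[Proof of Theorem \ref{cube}]
Apply Proposition \ref{model} with $M=d^\eps$, and put $d'=\dim V'$. If $d'\leq d^{1-\eps}$, then Lemma \ref{split}, with the $U_j$ as the $E_j$ and with $k=1$ and $\delta=d^{-\eps}$, gives an orthonormal basis of $V$ on which $N\ll_\eps1/\log d$. Suppose, then, that $d'>d^{1-\eps}$. The same lemma gives such a basis of each $U_j$, so it remains to treat $V'$.

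Apply Lemma \ref{scale} with $\phi(s)=\beta^*_{\lceil s\rceil}$, $\Psi=1$ and $[D_0,D_1]=[d^\eps,d^{1-2\eps}]$. Here $\Gamma=2$. Hadamard matrices of all orders $2^i12^j$ exist, by taking Kronecker products. Since $\log12/\log2$ is irrational, for large $d$ one of these orders $h$ lies in $[(1-\eps)D,D]$. For this $h$,
\begin{equation}\label{flat}
h^{-1/2}\sum_{i\leq h}\beta_i^*\leq\frac{2+O(\eps)}{\sqrt{\log d}}.
\end{equation}

Put $q=\lceil d'/h\rceil\geq M$. Adjoin to $V$ an orthogonal summand $Z_0$ of dimension $qh-d'<h$, and extend $N$ by $N(w)=N(P_Vw)$. List orthonormal bases of the $Y_t$, and then of $Z_0$, one after another. Multiply the listed vectors by independent random signs, and group them by index modulo $q$. In each group apply a Hadamard matrix, scaled to be orthogonal. This produces an orthonormal basis $\mathcal B$ of $V'\oplus Z_0$.

Each group meets each $Y_t$ at most once. By Proposition \ref{model}(3), every $w\in\mathcal B$ therefore satisfies
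\begin{equation}\label{Nw}
N(w)\leq h^{-1/2}\sum_{i\leq h}\beta_i^*+\|P_Zw\|.
\end{equation}
A group contains at most $h/q+1$ vectors of $Z_0$. So by Proposition \ref{model}(2),
\[ \E\|P_{Z\oplus Z_0}w\|^2\leq d^{-\eps/2}+1/q+1/h\ll d^{-\eps/2}.\]
The Kahane--Khintchine inequality with exponent $\log d$, summed over the at most $2d$ vectors in $\mathcal B$, shows that for some choice of signs
\begin{equation}\label{signs}
\max_{w\in\mathcal B}\|P_{Z\oplus Z_0}w\|\ll d^{-\eps/4}\sqrt{\log d}.
\end{equation}

Finally we remove $Z_0$. Choose any $d'$ vectors of $\mathcal B$, and let $W$ be their span. Take a polar decomposition $P_{V'}|_W=\Theta A$, where $\Theta:W\to V'$ is an isometry and $0\leq A\leq I$. Since $(I-A)^2\leq I-A^2$, for $w\in W$ we have
\[ \|\Theta w-P_{V'}w\|^2=\|(I-A)w\|^2\leq\|w\|^2-\|Aw\|^2=\|P_{Z_0}w\|^2.\]
Thus $N(\Theta w)\leq N(w)+\|P_{Z_0}w\|$. The images of the chosen vectors form an orthonormal basis of $V'$. By \eqref{flat}, \eqref{Nw} and \eqref{signs}, $N\leq(2+O(\eps))/\sqrt{\log d}$ on this basis for large $d$. Since $\eps$ is arbitrary, the theorem follows.
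\end{proof}

\section{The Gaussian constant is best possible}\label{sec-lower}

\begin{proof}[Proof of Theorem \ref{sharp}]
The upper bound is contained in Theorem \ref{cylinder}. For the lower bound, fix $B>1$, let $k\geq B^4$, and put $K=\lceil k/B^4\rceil$. Take $v=(a_{K+1},\dots,a_{K+d})$. By \eqref{Lam},
\begin{equation}\label{vnorm}
\|v\|^2\leq\tfrac14\log(1+d/K)\leq\tfrac14\log(d/k)+O_B(1).
\end{equation}
We shall show that every $k$-dimensional $W\leq\K^d$ contains a unit vector $w$ with
\begin{equation}\label{goal}
\ip{v}{w^*}\geq(1-O_B(1/k))\int_{1/B}^B\sqrt{Q(t)}\,dt-\frac2B.
\end{equation}
The theorem then follows from \eqref{monomial} and \eqref{vnorm}, applied to the orbit of $v/\|v\|$, on taking $q$ and $B$ large.

Let $(P_{ij})$ be the matrix of $P_W$, and let $w=k^{-1/2}\xi_W$. The coordinate $w_i$ is Gaussian with variance $\sigma_i^2=P_{ii}/k\leq1/k$, and $\sum\sigma_i^2=1$. For $s>0$ put
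\[ I_s=\{i:s/B\leq\sigma_i\leq Bs\},\qquad n_s=\#\{i\in I_s:|w_i|>s\}.\]
Write $q_i=Q(s/\sigma_i)$ and $\mu=\E n_s=\sum_{i\in I_s}q_i$. By Proposition \ref{probfacts}(3), the inequality of arithmetic and geometric means, and the identity $\sum_j|P_{ij}|^2=P_{ii}$,
\[ \Var n_s\leq\sum_{i,j\in I_s}\frac{|P_{ij}|^2}{P_{ii}P_{jj}}\sqrt{q_iq_j}\leq\sum_{i\in I_s}\frac{q_i}{P_{ii}}\leq\frac{B^2\mu}{ks^2}.\]

Put $p(s)=\sum_{i\in I_s}\sigma_i\sqrt{q_i}$. By Cauchy--Schwarz, $\mu\geq p(s)^2$. Comparing term by term, we also have $s\mu\geq B^{-1}\sqrt{Q(B)}\,p(s)$. H\"older's inequality gives $(\E\sqrt{n_s})^2\geq\mu^3/\E n_s^2$. So, whenever $I_s$ is nonempty,
\[ (\E\sqrt{n_s})^{-2}\leq\frac1\mu+\frac{B^2}{k(s\mu)^2}\leq\frac{1+O_B(1/k)}{p(s)^2}.\]

For every $n\leq d$ we have $v_1+\dots+v_n=\sqrt{n+K}-\sqrt K\geq\sqrt n-\sqrt K$. Integrating over the level sets of $|w|$, we obtain
\[ \ip{v}{w^*}\geq\int_0^{B/\sqrt k}(\sqrt{n_s}-\sqrt K)\,ds\geq\int_0^{B/\sqrt k}\sqrt{n_s}\,ds-\frac2B.\]
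Now $p(s)=0$ for $s>B/\sqrt k$, and
\[ \int_0^\infty p(s)\,ds=\sum_i\sigma_i^2\int_{1/B}^B\sqrt{Q(t)}\,dt=\int_{1/B}^B\sqrt{Q(t)}\,dt.\]
Therefore $\E\ip{v}{w^*}$ is at least the right side of \eqref{goal}. Since $\E\|w\|\leq1$, some unit vector in $W$ satisfies \eqref{goal}.
\end{proof}

\appendix
\section{Results quoted from group theory and probability}

\begin{proposition}\label{groupfacts}\leavevmode
\begin{enumerate}
\item \textup{(Jordan)} A finite subgroup of $\operatorname{GL}_m(\C)$ has an abelian normal subgroup of index bounded in terms of $m$.
\item Let $C$ be a finite group, $F$ its largest nilpotent normal subgroup, and $E$ the product of its components, that is, its subnormal quasisimple subgroups. Distinct components commute, and the centraliser of $FE$ in $C$ lies in $FE$. An automorphism of $E$ permutes the components, and is determined by the isomorphisms it induces between their simple quotients.
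\item Every finite simple group is generated by two elements.
\item If a finite quasisimple group $Q$ has a faithful irreducible complex representation of degree at most $m$, then $Q/Z(Q)$ is alternating or $\log|Q/Z(Q)|\ll\log^2m$.
\item Let $n$ be sufficiently large. Then $\operatorname{Aut}(A_n)=S_n$. If $Q$ is quasisimple with $Q/Z(Q)\cong A_n$, and $\rho$ is a faithful irreducible complex representation of $Q$ of degree less than $n(n-3)/2$, then $Q\cong A_n$ and $\rho\cong\C_0^n$.
\end{enumerate}
\end{proposition}

For (2) see \cite[\S31]{aschbacher}, and for (3) see \cite{ag}. Statement (4) follows from the classification and the bounds of Landazuri and Seitz \cite{ls}; see \cite[Proposition A.5]{green}. Statement (5) rests on work of Schur and Rasala; see \cite[Proposition A.6]{green}.

\begin{proposition}\label{probfacts}\leavevmode
\begin{enumerate}
\item \textup{(L\'evy)} If $g$ is $1$-Lipschitz on $S(\K^n)$ and $w$ is uniform, then $\P(g(w)>\E g+t)\leq2e^{-cnt^2}$ for $t>0$, where $c>0$ is absolute.
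\item \textup{(Kahane--Khintchine)} For vectors $y_i$ in a Hilbert space, independent uniform signs, and $p\geq2$, we have $(\E\|\sum\pm y_i\|^p)^{1/p}\ll\sqrt p\,(\sum\|y_i\|^2)^{1/2}$.
\item Let $\zeta,\zeta'$ be standard Gaussians in $\K$ which are $\K$-linear functionals of one standard Gaussian vector, and put $r=|\E\zeta\overline{\zeta'}|$. Then for all $s,s'>0$,
\[ |\operatorname{Cov}(1_{|\zeta|>s},1_{|\zeta'|>s'})|\leq r^2\sqrt{Q(s)Q(s')}.\]
\end{enumerate}
\end{proposition}

For (1) see \cite{ms}, and for (2) see \cite[Chapter 4]{lt}. For (3), multiply $\zeta'$ by a unit scalar so that the correlation is $r$. Mehler's formula says that Hermite components of degree $j$ then contribute to the covariance with a factor $r^j$. The two indicator functions are even, so they have no component of degree one, and Cauchy--Schwarz gives the bound.

\end{document}
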